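\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Au}{\mathcal{A}_u}
\newcommand{\Ainf}{\mathcal{A}_\infty}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}

\title[Numerical radius attainment in the bidual]{POLYNOMIALS AND HOLOMORPHIC MAPPINGS ATTAINING THEIR NUMERICAL RADII IN THE BIDUAL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Numerical radius attaining mappings, Aron-Berner extension, Lindenstrauss type theorems, porosity}
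\subjclass[2020]{Primary: 46G20, 47A12. Secondary: 46G25, 46B20}

\begin{document}

\begin{abstract}
For an arbitrary Banach space $X$, we show that the polynomials from $X$ to $X$ whose Aron-Berner extensions attain their numerical radii are dense, in every degree. The same is true in the space $\Au(X;X)$ of uniformly continuous holomorphic mappings on the unit ball. The exceptional set is $\sigma$-porous, and the functional at which the numerical radius is attained can be taken in $X'$. Beyond the linear case, denseness had been obtained for weakly uniformly continuous $2$-homogeneous polynomials. We also prove that the passage to the bidual is necessary: for a space $X$ isomorphic to $c_0(\ell_1)$, the numerical radius attaining mappings are not dense in $\Au(X;X)$.
\end{abstract}

\maketitle

\section{Introduction}

The numerical radius of a bounded mapping $f$ from the closed unit ball of a Banach space $X$ into $X$ is
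$$v(f)=\sup\{|x'(f(x))| : \ \|x\|=\|x'\|=x'(x)=1\},$$
and $f$ attains its numerical radius if this supremum is a maximum. In 1972, Sims asked whether the operators with this property are always dense, which would be a numerical radius version of the Bishop-Phelps theorem \cite{BP}. The answer is affirmative for spaces with the Radon-Nikod\'ym property \cite{AP93}, but Pay\'a \cite{Pa} showed that it is negative in general (see also \cite{CMM}). What survives in every Banach space is a statement about the bidual. Acosta and Pay\'a \cite{AP89} proved that the operators whose bitransposes attain their numerical radii are dense, and they announced in \cite{AP89b} that the same holds for the first transposes. These results are the counterparts of the theorems of Lindenstrauss \cite{Lind} and Zizler \cite{Ziz} on norm attaining operators.

This article deals with the nonlinear versions of both problems. The numerical range of a holomorphic mapping was introduced by Harris \cite{Har}, and the denseness of numerical radius attaining polynomials was first studied by Choi and Kim \cite{CK}. Here the bitranspose is replaced by the Aron-Berner extension \cite{AB}. For the \emph{norm}, the polynomial Lindenstrauss theorem was obtained in degree two in \cite{AGM}, under separability and approximation hypotheses in \cite{CLM}, and recently in full generality by Falc\'o \cite{Fal}. Much less is known for the numerical radius. Choi, Garc\'ia, Kim and Maestre \cite{CGKM} showed that it is preserved by the Aron-Berner extension. Jung \cite{Jung} proved the analogue of the theorem of \cite{AP89} for $2$-homogeneous polynomials which are weakly uniformly continuous on bounded sets. As far as we know, the problem has remained open for general $2$-homogeneous polynomials, for all higher degrees and for holomorphic mappings. Our first result settles all these cases (the notation is explained in Section~\ref{sec-prelim}).

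\medskip
\textbf{Theorem A.} \emph{Let $X$ be a real or complex Banach space, and let $E$ be one of the spaces $\Pol(^NX;X)$, $\Pol_k(X;X)$ or $\Au(X;X)$. For every $f\in E$ outside a $\sigma$-porous set, there are $x'\in S_{X'}$ and $x''\in S_{X''}$ such that
$$x''(x')=1\qquad\text{and}\qquad |\ov f(x'')(x')|=v(\ov f)=v(f).$$
In particular, the elements of $E$ whose Aron-Berner extensions attain their numerical radii are dense in $E$.}
\medskip

It is natural to ask whether holomorphic mappings need the bidual at all. Acosta and Kim \cite{AK} proved that the numerical radius attaining mappings are dense in $\Ainf(X;X)$ when $X$ has the Radon-Nikod\'ym property, and also in $\Au(c_0;c_0)$. Lee \cite{Lee} obtained a denseness result for locally uniformly convex spaces. In the negative direction, \cite{AK} contains a polynomial which cannot be approximated by numerical radius attaining mappings that are bounded and holomorphic on a ball of radius $R>e$. We know of no previous counterexample on the unit ball itself, and our second result provides one.

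\medskip
\textbf{Theorem B.} \emph{There is a complex Banach space $X$, isomorphic to $c_0(\ell_1)$, such that the numerical radius attaining mappings are dense neither in $\Au(X;X)$ nor in $\Ainf(X;X)$. For this space and for its real version, they are not dense in $\Pol(^NX;X)$ or in $\Pol_k(X;X)$, for any $N,k\geq 1$.}
\medskip

Theorem A is contained in Theorem~\ref{thm-main}, which also covers spaces of compact or weakly uniformly continuous mappings and so extends Jung's theorem to every degree. Theorem B follows from Theorem~\ref{thm-counter}.

To prove Theorem A we compose $f$ with the contractions $x\mapsto(1-a)x+au'(x)u$ and take averages, an idea due to Falc\'o \cite{Fal}. His argument rests on the fact that such a composition cannot increase the norm. It can increase the numerical radius: a quarter turn of the real Euclidean plane has numerical radius $0$, while its composition with a rank-one orthogonal projection has numerical radius $1/2$. We compensate for this with a large penalty term, which enforces the constraint $x'(x)=1$ (compare the rank-one terms in \cite{AP89,Jung}). The resulting perturbation is applied only once at each scale, and this is what gives porosity.

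Section~\ref{sec-prelim} collects the preliminary facts. In Section~\ref{sec-lind} we prove Theorem A, together with a stronger version concerning the extreme points of the numerical range. The counterexample is presented in Section~\ref{sec-counter}.

\section{Definitions and preliminary results}\label{sec-prelim}

Banach spaces are nonzero, and the scalar field $\K$ is $\mathbb R$ or $\mathbb C$. We write $X'$, $B_X$ and $S_X$ for the dual, the closed unit ball and the unit sphere of $X$. The identity operator is $I$, and $\co$ stands for the convex hull. We put
$$\Pi(X)=\{(x,x')\in S_X\times S_{X'} : \ x'(x)=1\}.$$
Bounded mappings on $B_X$ are always given the supremum norm. The numerical range of a bounded mapping $f\colon B_X\to X$ is $W(f)=\{x'(f(x)) : (x,x')\in\Pi(X)\}$. The numerical radius $v$ is a seminorm with $v(f)\le\|f\|$, so that $|v(f)-v(g)|\le \|f-g\|$.

For $N,k\ge1$, the Banach spaces of continuous $N$-homogeneous polynomials and of continuous polynomials of degree at most $k$ from $X$ to $Y$ are denoted by $\Pol(^NX;Y)$ and $\Pol_k(X;Y)$. For complex spaces, $\Ainf(X;Y)$ consists of the bounded continuous mappings $B_X\to Y$ which are holomorphic in the open ball, and $\Au(X;Y)$ is the subspace of uniformly continuous ones. The latter is the closure of the continuous polynomials in the supremum norm, and for real spaces we take this closure as the definition of $\Au(X;Y)$. In both cases every $f\in\Au(X;Y)$ is uniformly continuous, and we set
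$$\omega_f(t)=\sup\{\|f(x)-f(y)\| : \ x,y\in B_X,\ \|x-y\|\le t\}.$$

A subset $A$ of a Banach space $E$ is \emph{porous} if for each $f\in A$ there is $c>0$ such that, for all small $r>0$, the open ball of center $f$ and radius $r$ contains an open ball of radius $cr$ disjoint from $A$. A countable union of porous sets is called \emph{$\sigma$-porous}. Porous sets are nowhere dense, so the complement of a $\sigma$-porous set is residual and hence dense.

Let $p$ be a scalar-valued continuous $N$-homogeneous polynomial, with associated symmetric $N$-linear form $\Phi$. Its Aron-Berner extension is
$$\ov p(x'')=\lim_{\alpha_1}\cdots\lim_{\alpha_N}\Phi(x_{\alpha_1},\dots,x_{\alpha_N}),$$
where $(x_\alpha)$ is any bounded net in $X$ which is $w^*$-convergent to $x''$. Constants are extended as constants, and general polynomials by linearity. For a polynomial $P\colon X\to Y$, the extension $\ov P\colon X''\to Y''$ is given by $\ov P(x'')(y')=\ov{y'\circ P}(x'')$. Davie and Gamelin \cite{DG} proved that $\|\ov P\|=\|P\|$. Hence, passing to uniform limits, we get a linear isometry $f\mapsto\ov f$ from $\Au(X;Y)$ into $\Au(X'';Y'')$.

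We need their theorem for convex subsets of the ball. We recall their averaging argument, which works over both fields and, for $C=B_X$, gives the equality of norms just mentioned.

\begin{lemma}[\cite{DG}]\label{lem-DG}
Let $C\subset B_X$ be convex and let $x''$ belong to the $w^*$-closure of $C$ in $X''$. Then $\ov h(x'')$ belongs to the closure of $h(C)$, for every $h\in\Au(X;\K)$.
\end{lemma}

\begin{proof}
Suppose first that $h=p_0+\dots+p_k$ is a polynomial, and let $\Phi_j$ be the symmetric form of $p_j$. Take a net $(x_\alpha)$ in $C$ which is $w^*$-convergent to $x''$. For $r\geq k$, the point $z=(x_{\alpha_1}+\dots+x_{\alpha_r})/r$ lies in $C$, and
$$p_j(z)=r^{-j}\sum_{i_1,\dots,i_j=1}^r\Phi_j(x_{\alpha_{i_1}},\dots,x_{\alpha_{i_j}}).$$
If $i_1,\dots,i_j$ are distinct, the iterated limit $\lim_{\alpha_1}\cdots\lim_{\alpha_r}$ of the corresponding term is $\ov{p_j}(x'')$, because $\Phi_j$ is symmetric. The other terms are bounded by $\|\Phi_j\|$, and their proportion is $O(1/r)$. Choosing $\alpha_1,\dots,\alpha_r$ successively, we get $|h(z)-\ov h(x'')|\le c/r$, where $c$ depends only on $h$. This proves the lemma for polynomials. The general case follows by uniform approximation.
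\end{proof}

\subsection*{Almost maximizing pairs}

We use the Bishop-Phelps-Bollob\'as theorem \cite{Bol} in the form given in \cite[Corollary~2.4]{CKMMR}: if $0<\rho<1$, $x\in B_X$, $x'\in B_{X'}$ and $\re x'(x)>1-\rho^2/2$, then there is $(y,y')\in\Pi(X)$ with $\|x-y\|<\rho$ and $\|x'-y'\|<\rho$. It yields the following estimate, a form of the description of the numerical range by directional derivatives of the norm which goes back to \cite{Har}.

\begin{lemma}\label{lem-penalty}
Let $f\in\Au(X;X)$ and $\eta>0$. For every sufficiently large $K>0$,
\begin{equation}\label{eq-penalty}
K|x'(x)|+|x'(f(x))|\le K+v(f)+\eta\qquad\text{for all } x\in B_X,\ x'\in B_{X'}.
\end{equation}
\end{lemma}

\begin{proof}
Take $0<\rho<1$ with $\rho\|f\|+\omega_f(\rho)\le\eta$, and let $K\ge 2\|f\|/\rho^2$. Multiplying $x'$ by a scalar of modulus one, we may assume that $x'(x)\geq0$. If $x'(x)\le 1-\rho^2/2$, the left-hand side of \eqref{eq-penalty} is at most $K-K\rho^2/2+\|f\|\le K$. Otherwise, take $(y,y')\in\Pi(X)$ as above. Then
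$$|x'(f(x))|\le|y'(f(y))|+\rho\|f\|+\omega_f(\rho)\le v(f)+\eta.\qedhere$$
\end{proof}

The next fact was proved in \cite{CGKM} for entire mappings of bounded type.

\begin{corollary}\label{cor-radius}
For every $f\in\Au(X;X)$ we have $v(\ov f)=v(f)$.
\end{corollary}

\begin{proof}
Clearly $v(f)\le v(\ov f)$. Given $\eta>0$, take $K$ as in \eqref{eq-penalty}. For $|\sigma|=1$ we have $\|KI+\sigma\ov f\|=\|KI+\sigma f\|\le K+v(f)+\eta$. If $(x'',x''')\in\Pi(X'')$, a suitable choice of $\sigma$ gives $K+|x'''(\ov f(x''))|\le K+v(f)+\eta$. Thus $v(\ov f)\le v(f)+\eta$.
\end{proof}

For $f\in\Au(X;X)$ and $\delta>0$ we define
$$S(f,\delta)=\{(x,x')\in B_X\times B_{X'} : \ |x'(x)|\ge1-\delta,\ |x'(f(x))|\ge v(f)-\delta\}.$$
These sets are nonempty and increase with $\delta$. They are closed for the product of the norm topology of $B_X$ and the $w^*$-topology of $B_{X'}$.

\section{A perturbation lemma and the Lindenstrauss type theorems}\label{sec-lind}

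To each $(u,u')\in\Pi(X)$ we associate the operators
$$Qx=u'(x)u\qquad\text{and}\qquad L_a=(1-a)I+aQ\quad(0\le a\le1).$$
They have norm one and fix $u$. Moreover, $u'\circ Q=u'$, $QL_a=Q$ and $\|L_a-L_b\|\le2|a-b|$.

\begin{definition}\label{def-type}
A closed subspace $E$ of $\Au(X;X)$ is of type I if there is $N\in\N$ such that, for all $f\in E$, $(u,u')\in\Pi(X)$ and $a\in[0,1]$, the mappings
\begin{equation}\label{eq-type}
R\circ f\circ L_a\qquad\text{and}\qquad x\mapsto u'(x)^{N-1}RL_ax
\end{equation}
belong to $E$, where $R=I$. It is of type II if the same holds with $R=Q$.
\end{definition}

The space $\Pol(^NX;X)$ is of type I, and so are $\Pol_k(X;X)$ and $\Au(X;X)$ (with $N=1$). For $R=Q$, the second mapping in \eqref{eq-type} is $x\mapsto u'(x)^Nu$. Hence, in each of these three spaces, the weakly uniformly continuous mappings form a subspace of type II. The same is true for the weakly sequentially continuous mappings, and for those with relatively compact or relatively weakly compact range on $B_X$.

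In what follows we fix a space $E$ and one of the two types to which it belongs. The letter $R$ stands for $I$ or $Q$ accordingly. For $0<\delta<1$, let $\mathcal G(\delta)$ be the set of those $h\in E$ for which there are $(u,u')\in\Pi(X)$ and $\gamma>0$ such that
\begin{equation}\label{eq-good}
(x,x')\in S(h,\gamma)\quad\Longrightarrow\quad(L_ax,\ x'\circ R)\in S(h,\delta)\ \text{ for all } a\in[0,1].
\end{equation}

\begin{lemma}\label{lem-porous}
For every $0<\delta<1$, the set $E\setminus\mathcal G(\delta)$ is porous in $E$.
\end{lemma}

\begin{proof}
Fix $f\in E$. Choose $n\in\N$ with $2/n\le\delta/2$ and $\omega_f(2/n)\le\delta/2$, and put $\eta=\delta/(32n)$. Take $K\ge2(\|f\|+1)/\delta$ for which \eqref{eq-penalty} holds, and set
$$M=K+v(f),\qquad D=K+\|f\|+\eta.$$
These constants depend only on $f$ and $\delta$. Let $0<\eps\le\delta/(8D)$, and note that $\eps<1$. We will find $g\in E$ with $\|g-f\|\le\eps(D-\eta)$ such that every $h\in E$ with $\|h-g\|<\eps\eta$ belongs to $\mathcal G(\delta)$. This gives porosity, with $r=\eps D$ and $c=\eta/D$.

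Take $(u,u')\in\Pi(X)$ with $|u'(f(u))|>v(f)-\eps\eta$, and a scalar $\sigma$ of modulus one with $u'(f(u))=\sigma|u'(f(u))|$. Write $a_i=i/n$ and define
$$q(x)=\frac1n\sum_{i=1}^nR\Big(\sigma K\,u'(x)^{N-1}L_{a_i}x+f(L_{a_i}x)\Big),\qquad g=f+\eps q.$$
Then $g\in E$ and $\|q\|\le K+\|f\|=D-\eta$. Since $L_{a_i}u=u$ and $u'\circ R=u'$, we have $u'(q(u))=\sigma(K+|u'(f(u))|)$. Therefore
\begin{equation}\label{eq-lower}
v(g)\ge|u'(g(u))|=(1+\eps)|u'(f(u))|+\eps K\ge v(f)+\eps M-2\eps\eta.
\end{equation}
Now apply Lemma~\ref{lem-penalty} a second time, with $\eps\eta$ in place of $\eta$. It shows that there is $0<\gamma\le\eps\eta$ such that, for $(x,x')\in B_X\times B_{X'}$,
\begin{equation}\label{eq-gamma}
|x'(x)|\ge1-\gamma\quad\Longrightarrow\quad|x'(f(x))|\le v(f)+2\eps\eta.
\end{equation}

Let $h\in E$ satisfy $\|h-g\|<\eps\eta$, and let $(x,x')\in S(h,\gamma)$. We check \eqref{eq-good}. Put $\varphi=x'\circ R\in B_{X'}$ and
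$$t_i=K|\varphi(L_{a_i}x)|+|\varphi(f(L_{a_i}x))|\qquad(1\le i\le n).$$
By \eqref{eq-penalty} for the pair $(L_{a_i}x,\varphi)$, we have $t_i\le M+\eta$ for all $i$. From \eqref{eq-lower},
$$|x'(g(x))|\ge v(h)-\gamma-\eps\eta\ge v(g)-3\eps\eta\ge v(f)+\eps M-5\eps\eta.$$
On the other hand, \eqref{eq-gamma} and the definition of $q$ give
$$|x'(g(x))|\le v(f)+2\eps\eta+\frac\eps n\sum_{i=1}^nt_i.$$
So the average of the $t_i$ is at least $M-7\eta$. As none of them exceeds $M+\eta$, each one satisfies
$$t_i\ge n(M-7\eta)-(n-1)(M+\eta)\ge M-8n\eta=K+v(f)-\delta/4.$$
The first summand of $t_i$ is at most $K$ and the second is at most $\|f\|$. Consequently,
$$|\varphi(f(L_{a_i}x))|\ge v(f)-\frac\delta4\qquad\text{and}\qquad|\varphi(L_{a_i}x)|\ge1-\frac{\|f\|+1}K\ge1-\frac\delta2.$$
Given $a\in[0,1]$, there is $i$ with $\|L_ax-L_{a_i}x\|\le2/n$. By the choice of $n$,
$$|\varphi(f(L_ax))|\ge v(f)-\frac{3\delta}4\qquad\text{and}\qquad|\varphi(L_ax)|\ge1-\delta.$$
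Finally, $\|h-f\|\le\eps D\le\delta/8$, so $|\varphi(h(L_ax))|\ge v(f)-7\delta/8\ge v(h)-\delta$. Thus $(L_ax,\varphi)\in S(h,\delta)$, as required.
\end{proof}

Let $\mathcal G=\bigcap_{m\ge2}\mathcal G(1/m)$, a subset of $E$ with $\sigma$-porous complement. For its elements, condition \eqref{eq-good} allows us to add a new vertex to a convex set of almost maximizing points.

\begin{lemma}\label{lem-convex}
Let $f\in\mathcal G$ and $\delta>0$. There are $(u,u')\in\Pi(X)$ and $\gamma>0$ with the following property. If $C\subset B_X$ is convex, $y\in C$ and $C\times\{x'\}\subset S(f,\gamma)$, then
$$\co(C\cup\{Qy\})\times\{x'\circ R\}\subset S(f,\delta).$$
\end{lemma}

\begin{proof}
Choose $\tau=1/m$ so small that $\tau+\sqrt{8\tau}+\omega_f(\sqrt{8\tau})\le\delta$. Take $(u,u')$ and $\gamma$ given by the fact that $f\in\mathcal G(\tau)$, and let $C$, $y$ and $x'$ be as in the statement. By \eqref{eq-good} with $a=1$,
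$$|u'(x)|\ge|x'(RQx)|\ge1-\tau\qquad\text{for all } x\in C.$$
We apply this to the midpoint $(x+y)/2\in C$ and use the parallelogram law in $\K$:
$$\|Qx-Qy\|^2=|u'(x)-u'(y)|^2\le4-|u'(x+y)|^2\le4-4(1-\tau)^2\le8\tau.$$
Every point of $\co(C\cup\{Qy\})$ has the form $z=(1-a)x+aQy$ with $x\in C$ and $a\in[0,1]$. Hence $\|z-L_ax\|\le\sqrt{8\tau}$. Since $(L_ax,x'\circ R)\in S(f,\tau)$, the choice of $\tau$ gives $(z,x'\circ R)\in S(f,\delta)$.
\end{proof}

We can now prove the Lindenstrauss type theorem for the numerical radius.

\begin{theorem}\label{thm-main}
Let $X$ be a Banach space and let $E$ be a closed subspace of $\Au(X;X)$ of type I or II. For every $f\in E$ outside a $\sigma$-porous subset of $E$, there is $(x'',x''')\in\Pi(X'')$ such that
$$|x'''(\ov f(x''))|=v(\ov f)=v(f).$$
If $E$ is of type I, then $x'''$ can be taken in $X'$.
\end{theorem}

\begin{proof}
Let $f\in\mathcal G$ and put $\delta_1=1$. Given $\delta_j$, we apply Lemma~\ref{lem-convex} with $\delta=\delta_j$. We obtain a pair in $\Pi(X)$, whose associated operators we call $Q_j$ and $R_j$, and a number $\gamma_j>0$. Then we set $\delta_{j+1}=\min\{\gamma_j,1/(j+1)\}$.

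For each $m$ choose $(y_m,y_m')\in S(f,\delta_m)$, and for $j\le m$ define
$$C_{j,m}=\co\{Q_jy_m,\dots,Q_{m-1}y_m,\ y_m\},\qquad\varphi_{j,m}=y_m'\circ R_{m-1}\circ\dots\circ R_j.$$
In particular, $C_{m,m}=\{y_m\}$ and $\varphi_{m,m}=y'_m$. For $j<m$ we have $y_m\in C_{j+1,m}$,
$$C_{j,m}=\co(C_{j+1,m}\cup\{Q_jy_m\})\qquad\text{and}\qquad\varphi_{j,m}=\varphi_{j+1,m}\circ R_j.$$
So Lemma~\ref{lem-convex} and downward induction on $j$ give
\begin{equation}\label{eq-chain}
C_{j,m}\times\{\varphi_{j,m}\}\subset S(f,\delta_j)\qquad(j\le m).
\end{equation}

Fix a free ultrafilter $\mathcal U$ on $\N$ and let
$$x_i=\lim_{m,\,\mathcal U}Q_iy_m,\qquad\varphi_j=w^*\text{-}\lim_{m,\,\mathcal U}\varphi_{j,m}.$$
The first limit exists in norm, because $Q_i$ has rank one. Put $C_j=\co\{x_i:i\ge j\}$. A convex combination $\sum_{i=j}^lc_ix_i$ is the norm limit along $\mathcal U$ of the points $\sum_{i=j}^lc_iQ_iy_m$, which lie in $C_{j,m}$ for $m>l$. As $S(f,\delta_j)$ is closed and $\delta_j\le 1/j$, it follows from \eqref{eq-chain} that
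$$C_j\times\{\varphi_j\}\subset S(f,1/j)\qquad\text{for all } j.$$

Let $x''\in B_{X''}$ be a $w^*$-cluster point of $(x_i)$. It belongs to the $w^*$-closure of every $C_j$. Applying Lemma~\ref{lem-DG} to the functions $\varphi_j$ and $\varphi_j\circ f$, we obtain
$$|x''(\varphi_j)|\ge1-\frac1j\qquad\text{and}\qquad|\ov f(x'')(\varphi_j)|\ge v(f)-\frac1j.$$
Hence any $w^*$-cluster point $x'''$ of $(\varphi_j)$ in $B_{X'''}$ satisfies $|x'''(x'')|=1$ and $|x'''(\ov f(x''))|\ge v(f)$. After multiplying $x'''$ by a scalar of modulus one, we have $(x'',x''')\in\Pi(X'')$. Corollary~\ref{cor-radius} then gives the desired equalities.

If $E$ is of type I, then $R_j=I$ and $\varphi_{j,m}=y'_m$ for all $j\le m$. The sequence $(\varphi_j)$ is therefore constant, and $x'''\in X'$.
\end{proof}

For $E=\Pol(^1X;X)$ we recover the results of Acosta and Pay\'a quoted in the Introduction, now with a $\sigma$-porous exceptional set. Spaces of type II give the following extension of Jung's theorem \cite{Jung}.

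\begin{corollary}
Let $X$ be a Banach space and $N\in\N$. The polynomials whose Aron-Berner extensions attain their numerical radii are residual in the space of $N$-homogeneous polynomials from $X$ to $X$ which are weakly uniformly continuous on bounded sets.
\end{corollary}

\subsection*{Extreme points of the numerical range}

The numerical radius only detects the points of the numerical range which are farthest from the origin. Since countably many $\sigma$-porous sets can be discarded at once, we can reach many other points. We write $V(f)$ for the closed convex hull of $W(f)$.

\begin{corollary}\label{cor-extreme}
Let $E$ be $\Pol(^1X;X)$, $\Pol_k(X;X)$ or $\Au(X;X)$. For every $f\in E$ outside a $\sigma$-porous set, the numerical range $W(\ov f)$ contains a dense subset of the set of extreme points of $V(f)$.
\end{corollary}

\begin{proof}
For $\lambda\in\K$ we have $v(f-\lambda I)=\max_{z\in V(f)}|z-\lambda|$. A compact convex subset of $\K$ is the intersection of the closed discs (intervals, in the real case) which contain it. So Corollary~\ref{cor-radius}, applied to the mappings $f-\lambda I$, gives $W(\ov f)\subset V(f)$.

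Let $\Lambda$ be a countable dense subset of $\K$. Since $I\in E$, outside a $\sigma$-porous set we have $f-\lambda I\in\mathcal G$ for all $\lambda\in\Lambda$. By the proof of Theorem~\ref{thm-main}, for each $\lambda\in\Lambda$ there is $z_\lambda\in W(\ov f)$ which is a farthest point of $V(f)$ from $\lambda$. In particular, $z_\lambda$ is an extreme point of $V(f)$. Let $F=\{z_\lambda:\lambda\in\Lambda\}$. The equality $\sup_{z\in F}|z-\lambda|=\max_{z\in V(f)}|z-\lambda|$ holds for $\lambda\in\Lambda$ and, by continuity, for all $\lambda\in\K$. Thus $V(f)$ is the closed convex hull of $F$. By Milman's theorem, the closure of $F$ contains every extreme point of $V(f)$.
\end{proof}

\section{Counterexamples to Bishop-Phelps type theorems}\label{sec-counter}

As in the linear counterexamples of \cite{Pa,CMM}, our space is an $\ell_\infty$-sum of two spaces, and the mapping to be approximated sends the first summand into the second. As in the counterexample of Carando and Mazzitelli for the norm \cite[Section~4]{CM}, we apply the maximum modulus principle on analytic discs of a fixed radius, which a $c_0$-sum provides through every point of its ball. Their argument uses a strictly convex range. We use instead a norm whose corners are dense, so that every support functional can be approximated by pairs of support functionals with a prescribed difference.

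Let $Y=c_0(\ell_1)$ be the space of scalar matrices $y=(y(n,j))_{n,j\ge1}$ whose rows belong to $\ell_1$ and satisfy $\|y(n,\cdot)\|_1\to0$. Its norm is $\|y\|_Y=\max_n\|y(n,\cdot)\|_1$, and $e_{n,j}$ denotes the matrix with $1$ at the place $(n,j)$ and $0$ elsewhere. Let $Z$ be the same vector space with the norm
$$\|z\|_Z=\|z\|_Y+\sum_{n=1}^\infty2^{-n}\|z(n,\cdot)\|_1,$$
so that $\|z\|_Y\le\|z\|_Z\le2\|z\|_Y$. In this section $X=Y\oplus_\infty Z$, a separable space isomorphic to $c_0(\ell_1)$. For $N\ge1$ we define $P_N\in\Pol(^NX;X)$ by
$$P_N(y,z)=\big(0,\ y(1,1)^{N-1}y\big).$$

We have $v(P_N)=\|P_N\|=2$. Indeed, it is clear that $\|P_N\|\le2$. Take $y=\sum_{n\le m}e_{n,1}$, $z=y/\|y\|_Z$ and $z'$ with $(z,z')\in\Pi(Z)$. Then $((y,z),(0,z'))\in\Pi(X)$, and this pair gives the value $\|y\|_Z=2-2^{-m}$.

\begin{lemma}\label{lem-corners}
Let $(z_0,z')\in\Pi(Z)$ and let $n$ satisfy $\|z_0(n,\cdot)\|_1<\|z_0\|_Y$. Then there are pairs $(z_j,\psi_j^+)$ and $(z_j,\psi_j^-)$ in $\Pi(Z)$, $j\in\N$, such that $z_j\to z_0$ in norm, $\psi_j^\pm\to z'$ in the $w^*$-topology, and
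$$\psi_j^+(z)-\psi_j^-(z)=2^{1-n}z(n,j)\qquad\text{for all } z\in Z.$$
\end{lemma}

\begin{proof}
The norm $\|z_0\|_Y$ is attained at a row other than the $n$-th. So, for small scalars $s$, we have $\|z_0+se_{n,j}\|_Y=\|z_0\|_Y$, and hence
$$|1+sz'(e_{n,j})|\le\|z_0+se_{n,j}\|_Z\le1+2^{-n}|s|.$$
This shows that $|z'(e_{n,j})|\le2^{-n}$. Put $D_jz=z-z(n,j)e_{n,j}$. By the definition of the norm,
\begin{equation}\label{eq-delete}
\|D_jz\|_Z+2^{-n}|z(n,j)|\le\|z\|_Z\qquad\text{for all } z\in Z.
\end{equation}
Therefore the functionals $\psi_j^\pm(z)=z'(D_jz)\pm2^{-n}z(n,j)$ have norm at most one. Moreover, $D_jz_0\neq0$ and, by \eqref{eq-delete},
$$\re\psi_j^\pm(D_jz_0)=\re z'(D_jz_0)\ge1-2^{-n}|z_0(n,j)|\ge\|D_jz_0\|_Z.$$
Setting $z_j=D_jz_0/\|D_jz_0\|_Z$, we get $(z_j,\psi_j^\pm)\in\Pi(Z)$. Both convergence assertions follow from the fact that $z(n,j)\to0$ as $j\to\infty$, for every $z\in Z$.
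\end{proof}

We treat the two scalar fields together. Let $\Delta=\{\lambda\in\K:|\lambda|<1/2\}$. In the complex case, $\mathcal H$ is the space of holomorphic functions on $\Delta$ and $\kappa=1$. In the real case we fix $k\ge1$, we let $\mathcal H$ be the space of polynomials of degree at most $k$, and we put $\kappa=k$.

\begin{lemma}\label{lem-onevar}
Let $M>0$ and let $g_j\in\mathcal H$, $j\in\N$, be bounded by $M$ on $\Delta$.
\begin{enumerate}
\item[\rm (i)] For every $j$ we have $|g_j'(0)|\le2\kappa M$.
\item[\rm (ii)] If $|g_j(0)|\to M$, then $g_j'(0)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is Cauchy's inequality in the complex case and Bernstein's inequality in the real case. For (ii) we use Montel's theorem or the finite dimension of $\mathcal H$. Every subsequence of $(g_j)$ has a further subsequence which converges locally uniformly, together with the derivatives, to some $g\in\mathcal H$. Since $|g|\le M=|g(0)|$ on $\Delta$, we have $g'(0)=0$.
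\end{proof}

\begin{theorem}\label{thm-counter}
Let $N\ge1$ and let $X$ and $P_N$ be as above.
\begin{enumerate}
\item[\rm (i)] In the complex case, no $f\in\Ainf(X;X)$ with $\|f-P_N\|<1/4$ attains its numerical radius.
\item[\rm (ii)] In the real case, if $k\ge N$, no $f\in\Pol_k(X;X)$ with $\|f-P_N\|<1/(4k)$ attains its numerical radius.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\eps=1/(4\kappa)$ and let $f=(f_1,f_2)$ be as in the statement, where $f_1$ and $f_2$ take values in $Y$ and $Z$. Then $\|f_1\|<\eps$ and $v(f)>2-\eps>\eps$. Suppose that $f$ attains its numerical radius at $((y_0,z_0),(y',z'))\in\Pi(X)$.

Since $y'(y_0)+z'(z_0)=1=\|y'\|+\|z'\|$, we have $z'(z_0)=\|z'\|$. If $z'\ne0$, the pair $((y_0,z_0),(0,z'/\|z'\|))$ belongs to $\Pi(X)$. So in any case $|z'(f_2(y_0,z_0))|\le v(f)\|z'\|$, and then
$$v(f)\le\eps\|y'\|+v(f)\|z'\|.$$
This forces $y'=0$. Thus $(z_0,z')\in\Pi(Z)$ and $|z'(f_2(y_0,z_0))|=v(f)$. Writing $b=y_0(1,1)^{N-1}$, we get $2-\eps<v(f)\le2|b|+\eps$, and hence $|b|>3/4$.

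Fix $n\ge2$ so large that $\|y_0(n,\cdot)\|_1\le1/2$ and $\|z_0(n,\cdot)\|_1<\|z_0\|_Y$, and take $z_j$ and $\psi_j^\pm$ from Lemma~\ref{lem-corners}. For $\lambda\in\Delta$ put
$$x_j(\lambda)=(y_0+\lambda e_{n,j},\ z_j),\qquad g_j^\pm(\lambda)=\psi_j^\pm\big(f_2(x_j(\lambda))\big).$$
By the choice of $n$, we have $(x_j(\lambda),(0,\psi_j^\pm))\in\Pi(X)$. Therefore $|g_j^\pm|\le v(f)$ on $\Delta$.

The functions $g_j^\pm$ belong to $\mathcal H$. This is clear in the real case. In the complex case, $g_j^\pm$ is the pointwise limit, as $r\nearrow1$, of the uniformly bounded holomorphic functions $\lambda\mapsto\psi_j^\pm(f_2(rx_j(\lambda)))$, so it is holomorphic.

Since $f$ is continuous at $(y_0,z_0)$ and the bounded sequences $(\psi_j^\pm)$ are $w^*$-convergent to $z'$,
$$|g_j^\pm(0)|=|\psi_j^\pm(f_2(y_0,z_j))|\longrightarrow|z'(f_2(y_0,z_0))|=v(f).$$
By Lemma~\ref{lem-onevar}\,(ii), $(g_j^\pm)'(0)\to0$. Now, the entry $(n,j)$ of the matrix $f_2(x_j(\lambda))$ is
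$$c_j(\lambda)=2^{n-1}\big(g_j^+(\lambda)-g_j^-(\lambda)\big).$$
As $n$ is fixed, it follows that $c_j'(0)\to0$ when $j\to\infty$.

On the other hand, because $n\ge2$, the entry $(n,j)$ of the second component of $P_N(x_j(\lambda))$ is $b(y_0(n,j)+\lambda)$. This function belongs to $\mathcal H$ and differs from $c_j$ by at most $\eps$ on $\Delta$. Lemma~\ref{lem-onevar}\,(i) gives $|c_j'(0)-b|\le2\kappa\eps=1/2$. Hence $|c_j'(0)|\ge1/4$ for every $j$, a contradiction.
\end{proof}

Each of the spaces in Theorem B contains some $P_N$. It therefore contains an open ball without numerical radius attaining elements, which proves that theorem. The case $N=1$ also gives a short proof of Pay\'a's theorem \cite{Pa}, over both fields.

Theorems~\ref{thm-main} and \ref{thm-counter} apply simultaneously to the complex space $X$. No mapping in the open ball of $\Au(X;X)$ with center $P_N$ and radius $1/4$ attains its numerical radius. Yet, outside a $\sigma$-porous set, the Aron-Berner extensions of all these mappings do.

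\end{document}
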